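\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\title{The Mukai Inequality Fails for Symplectic Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symplectic analogue of Mukai's conjecture is false, even for simply connected manifolds. There is a constant $c$ such that, for every large $r$, closed simply connected monotone symplectic manifolds of index $r$ and real dimension $2(2r+c)$ have unbounded second Betti number. A Fano manifold of the same index and dimension has $b_2\leq 2$.
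\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the first Chern class is among the strongest restrictions that one can place on a projective manifold. Fano manifolds are simply connected and form finitely many families in each dimension \cite{KMM}, and they become simpler as $c_1$ becomes more divisible. It is a basic problem to decide how much of this rigidity belongs to symplectic geometry.

A closed connected symplectic manifold $(X,\Omega)$ is called \emph{monotone}, or \emph{symplectic Fano}, if $[\Omega]=c_1(X,\Omega)$ in $H^2(X;\RR)$. Its \emph{index} $r$ is the largest integer that divides $c_1$ modulo torsion. When $X$ is simply connected, this is also the minimal Chern number. For a Fano manifold of complex dimension $n$, Mukai \cite{Muk} conjectured that
\begin{equation}\label{mukai}
b_2(X)\,(r-1)\leq n.
\end{equation}
Every term in \eqref{mukai} makes sense without a complex structure, and Caviedes Castro, Pabiniak and Sabatini \cite{CPS} raised the following question.

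\begin{question}[Symplectic Mukai inequality]\label{question}
Does \eqref{mukai} hold for monotone symplectic manifolds of dimension $2n$?
\end{question}

On the algebraic side, \eqref{mukai} is known whenever the index is large. Wi\'sniewski \cite{Wis} proved that $b_2=1$ if $n<2r-2$. Novelli and Occhetta \cite{NO} proved \eqref{mukai} for $n\leq 3r-3$, in the stronger form proposed in \cite{BCDD}. It also holds for toric varieties \cite{Cas}. On the symplectic side, the evidence comes from manifolds with many symmetries; see \cite{CPS}, and the boundedness results of \cite{KSZ}.

In the opposite direction, Reznikov \cite{Rez} and Fine--Panov \cite{FP} found non-K\"ahler monotone manifolds among the twistor spaces of hyperbolic manifolds. These can violate \eqref{mukai} (Remark \ref{twistor}), but their cohomology is large only because their fundamental group is. Their dimension also grows quadratically with the index.

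In this paper we show that Question \ref{question} has a negative answer for simply connected manifolds, and that this happens within a bounded distance of Wi\'sniewski's range. The examples are bundles with a toric fibre $F$ over symplectic four-manifolds with negative first Chern class. There are two obstacles to making such a bundle monotone.

\begin{enumerate}[leftmargin=*]
\item The fibre: curvature must be positive at every point.

The negativity of the base has to be compensated by the curvature of a Hamiltonian connection. If the Futaki invariant of $F$ is nonzero, a torus bundle can have curvature with positive average over $F$. But this curvature vanishes on the torus over the centre of the moment polytope. Poisson brackets can correct it, at the price of handles in the base, which make the base more negative. Replacing $F$ by a power of $F$ would improve the balance, but would destroy the ratio of index to dimension. We instead split the homogeneous coordinates of a single $F$ into many small blocks. Functions of different blocks commute, so that one handle serves all blocks at once.

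\item The base: handles must not contribute to the fundamental group.

We use an abelian cover of $\PP^1\times\PP^1$ whose handles exist only over four disjoint product regions, arranged as on a checkerboard. Moving the curvature from one region to another creates large mixed terms. The arrangement makes their contribution to the volume form a square.
\end{enumerate}

Our main result is the following.

\begin{theorem}\label{main}
There is a constant $c_0$ with the following property. For all integers $c\geq c_0$ and $r\geq 3c$, there are closed simply connected monotone symplectic manifolds of index $r$ and dimension $2n$, where $n=2r+c$, with arbitrarily large second Betti number.
\end{theorem}

For these values of $n$ and $r$, Fano manifolds satisfy $b_2\leq2$ by \cite{NO}. So in the symplectic category \eqref{mukai} fails in a range where it is a theorem of algebraic geometry, and no other function of $n$ can replace its right hand side. The proof has three ingredients:
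\begin{itemize}[leftmargin=*]
\item (Averaging): an inequality on the moment polytope, uniform in the dimension, among five Poisson brackets in two or three variables (Lemma \ref{inequality}).
\item (Handles): an explicit connection on a surface which realizes these brackets as curvature, and which can be turned off without losing positivity (Theorem \ref{surface}).
\item (Checkerboard): a way to assemble four such connections over a simply connected four-manifold (Proposition \ref{nondegenerate}).
\end{itemize}
The link between commutators and Hamiltonian connections over surfaces goes back to Polterovich \cite{Pol} and Entov \cite{Ent}. That functions of mean zero are sums of brackets is the infinitesimal form of Banyaga's theorem \cite{Ban}, and the Futaki invariant of a toric manifold was identified with a barycentre by Mabuchi \cite{Mab}. Our bases are modelled on Catanese's bidouble covers \cite{Cat}. We need quantitative versions of these ideas and prove them directly.

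Finally, the constant $c_0$ is large and we have not tried to compute it. We do not decide whether Wi\'sniewski's theorem itself has a symplectic analogue.\\

\noindent{\bf Outline.}
Section \ref{review} fixes the toric fibre and recalls Hamiltonian connections.
Section \ref{results} reduces Theorem \ref{main} to two statements about connections.
Section \ref{brackets} proves the averaging inequality, and Section \ref{handles} turns it into a connection over a surface.
Section \ref{assembly} constructs the base and the symplectic form. The fundamental group of the base is computed in Appendix \ref{appendix}.

\section{A review of toric bundles and Hamiltonian connections}\label{review}

\subsection{The fibre}
Let $c\geq2$ and $r\geq3c$, and put $a=r+c$ and $b=r-c$. Then $a,b\geq2c$. On $\CC^{a+b+c}$ we write
\[
z_j=\sqrt{x_j/\pi}\;e^{2\pi i\vartheta_j},\qquad \omega=\sum_j dx_j\wedge d\vartheta_j.
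\]
We divide the coordinates $x_j$ into three groups and name them
\[
u_1,\dots,u_a,\qquad v_1,\dots,v_b,\qquad w_1,\dots,w_c.
\]
The torus $T^2$ acts on the three groups with weights $(1,0)$, $(1,1)$ and $(0,1)$. Let $(F,\omega)$ be the symplectic quotient at the level
\begin{equation}\label{level}
\sum u_i+\sum v_i=2r,\qquad \sum v_i+\sum w_i=r.
\end{equation}
This level contains the points where all $x_j=1$. On it we have
\begin{equation}\label{sums}
r\leq\sum u_i\leq2r,\qquad \sum v_i\leq r.
\end{equation}
Some $u_i$ is nonzero, and so is some $v_i$ or $w_i$, hence $T^2$ acts freely. The quotient $F$ is a toric $\PP^{r-1}$-bundle over $\PP^{a-1}$, of complex dimension $2r+c-2$. The two characters of $T^2$ give a basis $h_1,h_2$ of $H^2(F;\ZZ)$, and
\[
c_1(F)=2rh_1+rh_2.
\]
Thus $F$ has index $r$.

We define $X_H$ by $\omega(X_H,\cdot)=dH$ and put $\{H,K\}=-\omega(X_H,X_K)$, so that $\{x_j,\vartheta_j\}=-1$. A $T^2$-invariant function on $\CC^{a+b+c}$ descends to $F$, compatibly with brackets. We call a function \emph{toric} if it depends only on the $x_j$. Toric functions commute with each other.

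\subsection{Connections and curvature}
We refer to \cite{GLS} for background. Let $U$ be a manifold. A \emph{connection} on $U\times F$ is a finite sum $A=\sum_iH_i\alpha_i$, with $H_i\in C^\infty(F)$ and $\alpha_i$ a $1$-form on $U$. We do not normalize the $H_i$. Its \emph{curvature} is
\begin{equation}\label{curvature}
R(A)=\sum_iH_i\,d\alpha_i+\sum_{i<j}\{H_i,H_j\}\,\alpha_i\wedge\alpha_j.
\end{equation}
This is a $2$-form on $U$ depending on a point of $F$. If $U$ is an oriented surface, $R(A)\geq0$ means that it is a nonnegative $2$-form for each point of $F$.

\begin{lemma}\label{horizontal}
Let $\eta$ be a $2$-form on $U$ and let $\Omega=\omega+dA+\eta$ on $U\times F$. The $\Omega$-orthogonal complement of $TF$ projects isomorphically to $TU$, and $\Omega$ restricts on it to $\eta+R(A)$.
\end{lemma}
\begin{proof}
The lift of $e\in TU$ to the complement is $e+Y_e$, where $Y_e=\sum_i\alpha_i(e)X_{H_i}$. On two such lifts, $\omega$ takes the value $\omega(Y_e,Y_{e'})$ and $\sum dH_i\wedge\alpha_i$ takes the value $-2\omega(Y_e,Y_{e'})$. Their sum is the second term of \eqref{curvature}.
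\end{proof}

\subsection{Toric bundles}
Fix integers $k_j$ and put
\begin{equation}\label{ell}
\ell=\sum_jk_j(x_j-1).
\end{equation}
Let $P\to B$ be a principal $\RR/\ZZ$-bundle over a closed manifold, with connection form $\theta$ and curvature $\kappa=d\theta$. Let $s\in\RR/\ZZ$ act on $F$ by $\vartheta_j\mapsto\vartheta_j-k_js$. We write
\[
X(P,\ell)=(P\times F)/(\RR/\ZZ)\longrightarrow B
\]
for the associated bundle, and $T^v$ for its vertical tangent bundle. We omit pullbacks from the notation.

\begin{lemma}\label{class}
The form $\omega+d(\ell\theta)$ descends to a closed form $\Omega_0$ on $X(P,\ell)$, and $[\Omega_0]=c_1(T^v)$. If $r$ divides every $k_j$, then $r$ divides $c_1(T^v)$.
\end{lemma}
\begin{proof}
Let $Z_j\subset X(P,\ell)$ be the submanifold $z_j=0$. The Euler sequence gives $c_1(T^v)=\sum_j[Z_j]$. Away from the $Z_j$, consider
\[
\Theta=\sum_j(x_j-1)(d\vartheta_j+k_j\theta).
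\]
It is basic for $\RR/\ZZ$ by construction and for $T^2$ by \eqref{level}. Since $d\Theta=\omega+d(\ell\theta)$, the latter form is basic on a dense set, hence everywhere. The integral of $\Theta$ over a small meridian of $Z_j$ tends to $-1$. By Stokes' theorem, the integral of $\Omega_0$ over a generic closed surface is its intersection number with $\sum_jZ_j$.

The classes $h_1,h_2$ extend to $X(P,\ell)$ as the Chern classes of a $T^2$-bundle. Each $[Z_j]$ differs from $h_1$, $h_1+h_2$ or $h_2$ by $\pm k_jc_1(P)$. Hence $c_1(T^v)=2rh_1+rh_2\pm(\sum_jk_j)c_1(P)$.
\end{proof}

\section{Main results}\label{results}

Theorem \ref{main} follows from a more precise statement.

\begin{theorem}[Monotone bundles]\label{bundles}
There is a constant $c_0$ such that the following holds for $c\geq c_0$ and $r\geq3c$. There are closed simply connected symplectic four-manifolds $B$, with $b_2(B)$ arbitrarily large, and bundles $X=X(P,\ell)$ over them, such that
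\begin{enumerate}
\item $r$ divides $c_1(B)$ and all the $k_j$;
\item $X$ has a symplectic form $\Omega$ with $[\Omega]=c_1(X,\Omega)=c_1(T^v)+c_1(B)$.
\end{enumerate}
\end{theorem}

Indeed, $X$ is simply connected because $B$ and $F$ are, and $b_2(X)=b_2(B)+2$. By Lemma \ref{class}, $r$ divides $c_1(X,\Omega)$. This class restricts to $c_1(F)$, so the index is exactly $r$.

In Section \ref{assembly} we derive Theorem \ref{bundles} from the following result on surfaces. A \emph{handle} in a surface is an embedded compact torus with one hole.

\begin{theorem}[Positive connections]\label{surface}
There is a constant $c_0$ such that the following holds for $c\geq c_0$ and $r\geq3c$. For arbitrarily large integers $h$ there is a function $\ell$ as in \eqref{ell}, with all $k_j$ divisible by $r$, which has the property below.

Let $S$ be a connected oriented surface without boundary, and let $\lambda$ be a $1$-form on $S$. Suppose that $\sigma=d\lambda$ is nonnegative and compactly supported, that $\int_S\sigma=2$, and that $\lambda$ vanishes on $h$ disjoint handles. Then there are connections $A'$ and $A''$, compactly supported in $S$, such that
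\[
R\big(t^2(\ell-5h)\lambda+tA'+t^2A''\big)\geq0\qquad\text{for all }t\in[0,1].
\]
\end{theorem}

Small indices are obtained by taking products.

\begin{corollary}
There is a constant $C_0$ such that for every $r\geq2$ there is an $n\leq2r+C_0$ for which the closed simply connected monotone $2n$-manifolds of index $r$ have unbounded $b_2$.
\end{corollary}
\begin{proof}
We may take $c_0$ to be an integer. For $r\geq3c_0$, use Theorem \ref{main} with $c=c_0$. Otherwise choose a multiple $r'$ of $r$ with $3c_0\leq r'\leq6c_0$, take examples $X$ of index $r'$, and form $X\times\PP^{r-1}$.
\end{proof}

\begin{remark}\label{twistor}
If infinite fundamental groups are allowed, a violation of \eqref{mukai} can be assembled from the literature. The twistor space of a closed spin hyperbolic six-manifold $M$ is monotone with $n=6$ \cite{Rez,FP}. It is the projectivization of a half-spinor bundle, so $c_1$ is even and $b_2=b_2(M)+1$. By \cite{MR} and \cite{Sul}, there are such $M$ with $b_2(M)$ arbitrarily large. We do not use this remark.
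\end{remark}

\section{Poisson brackets and the averaging inequality}\label{brackets}

\subsection{Blocks}
A \emph{block} is a set of coordinates of one of two kinds. To each block we attach a linear function $\nu$, a vector field $\xi$, an angle $\vartheta$ and a monomial $\Phi_0$.
\begin{itemize}
\item A \emph{pair} consists of two of the $u_i$ or two of the $v_i$. Calling them $x$ and $x'$, we put
\[
\nu=x+x',\qquad \xi=\partial_x-\partial_{x'},\qquad \vartheta=\vartheta_x-\vartheta_{x'},\qquad \Phi_0=xx'.
\]
\item A \emph{triple} consists of one coordinate from each group. Calling them $u,v,w$, we put
\[
\nu=u+2v+w,\qquad \xi=\partial_v-\partial_u-\partial_w,\qquad \vartheta=\vartheta_v-\vartheta_u-\vartheta_w,\qquad \Phi_0=uvw.
\]
\end{itemize}
In both cases $\vartheta$ is $T^2$-invariant and $\xi\nu=0$.

\begin{definition}
A function of a block is \emph{elementary} if it equals $\pm\xi(\Phi_0\psi)$. Here $\psi$ is smooth and positive on the closed orthant of the block minus the origin, and $\Phi_0\psi$ is homogeneous of degree two.
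\end{definition}

\begin{lemma}\label{bracket}
Let $G$ be elementary. Then $G=\{p,q\}$ for $T^2$-invariant functions $p,q$ of the complex coordinates of the block. They are smooth where $\nu>0$ and commute with $\nu$. For some constant $C$,
\[
|G|\leq C\nu,\qquad |\{G,p\}|+|\{G,q\}|\leq C\nu.
\]
\end{lemma}
\begin{proof}
Put $\Phi=\Phi_0\psi$ and $p+iq=\sqrt{\Phi/\pi}\,e^{2\pi i\vartheta}$. Up to a constant this is $\sqrt\psi\,z_x\bar z_{x'}$ or $\sqrt\psi\,z_v\bar z_u\bar z_w$, so it is smooth where $\nu>0$. We have $\{p,q\}=\{\Phi,\vartheta\}=-\xi\Phi$, and exchanging $p$ and $q$ changes the sign. Also $\{\nu,\vartheta\}=-\xi\nu=0$. The functions $p$, $q$ and their iterated brackets are homogeneous of degree two in $z$, which gives the bounds.
\end{proof}

For $K\geq1$, and with $s_+=\max(s,0)$, define
\[
P_K(x,x')=(x-Kx')_+-\frac{x+x'}{2(K+1)}.
\]

\begin{lemma}\label{approximation}
Let $Q$ be a linear combination of the $P_K$ and let $\epsilon>0$. There are two elementary functions of the pair $(x,x')$ whose sum differs from $Q$ by at most $\epsilon(x+x')$.
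\end{lemma}
\begin{proof}
The function $Q$ is continuous and homogeneous of degree one, and $\int_0^1Q(s,1-s)\,ds=0$. Approximate $Q(s,1-s)$ within $\epsilon$ by a polynomial with integral zero. This polynomial is the derivative of $s(1-s)(\psi_1(s)-\psi_2(s))$, for polynomials $\psi_1,\psi_2$ that are positive on $[0,1]$. Take $\xi(xx'\psi_1)$ and $-\xi(xx'\psi_2)$, with $s=x/(x+x')$.
\end{proof}

\subsection{The inequality}
Let $\Sym$ be the product of the symmetric groups of the three groups of coordinates. Fix a point of $F$ and choose $\pi\in\Sym$ uniformly at random. Put
\[
u=u_{\pi(1)},\quad u'=u_{\pi(2)},\quad v=v_{\pi(1)},\quad v'=v_{\pi(2)},\quad w=w_{\pi(1)}.
\]
We write $\EE$ for the average over $\pi$, so each expectation is a toric function on $F$. Let $\bar u=\EE u$, $\bar v=\EE v$ and $\bar w=\EE w$. By \eqref{sums} we have $\bar u,\bar v\leq2$. Define
\[
\Lambda=\tfrac{13}{64}(\bar u-1)-\tfrac12(\bar v-1)+\tfrac{17}{64}(\bar w-1).
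\]

\begin{lemma}\label{inequality}
There are elementary functions $G^1(u,v,w)$, $G^2(u,u')$, $G^3(u,u')$, $G^4(v,v')$, $G^5(v,v')$, independent of $r$ and $c$, such that
\[
\Lambda+\sum_{e=1}^5\EE\,G^e\geq\frac1{64}\qquad\text{everywhere on }F.
\]
\end{lemma}
\begin{proof}
We use constants $K,L\geq1$ and $0<\delta<1$, to be chosen at the end.\\

\noindent{\bf Step 1.}
Put $s=u+w$ and $D=s+\delta v$, and let
\[
G^1=-\xi\Big(\frac{uvw}{D}\Big)=\frac{vs}{D}-(2-\delta)\frac{uvw}{D^2}-\frac{uw}{D}.
\]
We set $G^1$ and the quotients below equal to zero when $D=0$. Since $uw\leq s^2/4$, the first two terms are at least
\[
v\Big(\frac sD-\frac{s^2}{2D^2}\Big)=\frac v2\Big(1-\frac{\delta^2v^2}{D^2}\Big)\geq\frac v2-\frac{\delta v^2}{2D}.
\]
For $s>0$, the inequality $(|u-w|-s/4)^2\geq0$ gives
\[
\frac{uw}D\leq\frac{uw}s=\frac s4-\frac{(u-w)^2}{4s}\leq\frac{17}{64}s-\frac18|u-w|,
\]
and the resulting bound also holds for $s=0$. By symmetry and the triangle inequality,
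\[
\EE|u-w|\geq\tfrac12\EE|u-u'|=\EE(u-u')_+=\EE P_1(u,u')+\tfrac12\bar u.
\]
Since $\frac12\bar v-\frac{17}{64}(\bar u+\bar w)+\frac1{16}\bar u=\frac1{32}-\Lambda$, we obtain
\begin{equation}\label{step1}
\Lambda+\EE G^1-\tfrac18\EE P_1(u,u')\geq\frac1{32}-\EE\frac{\delta v^2}{2D}.
\end{equation}

\noindent{\bf Step 2.}
We estimate the last term. Let $I$ be the indicator of the event $u\leq1/(4L)$. Then
\begin{equation}\label{cases}
\frac{\delta v^2}{2D}\leq(v-2K)_++2KI+32\delta K^2L.
\end{equation}
Indeed, the left hand side is at most $v/2$. This settles the case $v\geq4K$, and the case $v<4K$, $I=1$. In the remaining case $v<4K$ and $D>1/(4L)$.

Condition on the index $\pi(1)$ of $v$. By \eqref{sums}, the conditional mean of $v'$ is at most $r/(b-1)\leq2$. So Jensen's inequality gives
\[
\EE(v-2K)_+\leq\EE(v-Kv')_+\leq\EE P_K(v,v')+\frac2{K+1}.
\]
Similarly, if $I=1$ then the conditional mean of $u'$ is at least $(r-1)/(a-1)\geq1/2$. Hence
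\[
\tfrac14\EE I\leq\EE(u'-Lu)_+\leq\EE P_L(u,u')+\frac2{L+1}.
\]
Substituting in \eqref{step1} and \eqref{cases}, we find
\begin{multline*}
\Lambda+\EE G^1+\EE\big(8KP_L-\tfrac18P_1\big)(u,u')+\EE P_K(v,v')\\
\geq\frac1{32}-\frac2{K+1}-\frac{16K}{L+1}-32\delta K^2L.
\end{multline*}

\noindent{\bf Step 3.}
Choose $K$, then $L$, then $\delta$, so that the right hand side is at least $3/128$. Apply Lemma \ref{approximation} with $\epsilon=1/1024$ to $8KP_L-\frac18P_1$ and to $P_K$. This gives $G^2,\dots,G^5$, with total error at most $\epsilon(2\bar u+2\bar v)\leq1/128$. None of these choices involves $r$ or $c$.
\end{proof}

\subsection{Using many blocks at once}

\begin{definition}
A triple $(p,q,\nu)$ of smooth functions on $F$ is \emph{$C$-admissible} if $G=\{p,q\}$ and $\nu$ are toric, $\nu$ commutes with $p$ and $q$, and $|\{G,p\}|+|\{G,q\}|\leq C\nu$.
\end{definition}

In the next statement, the right hand side grows with $c$ while $C$ stays fixed.

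\begin{proposition}\label{averaging}
Put $\epsilon=1/2400$. There is a constant $C$, independent of $r$ and $c$, with the following property. For arbitrarily large $m$, there are $C$-admissible triples $(p_i,q_i,\nu_i)$, $1\leq i\leq m$, and a function $\ell$ as in \eqref{ell} with all $k_j$ divisible by $r$, such that
\begin{equation}\label{gain}
\ell+\sum_{i=1}^m\big(\{p_i,q_i\}-\epsilon\nu_i\big)\geq\frac{cm}{1000}.
\end{equation}
\end{proposition}
\begin{proof}
Let $p^e,q^e$ be given by Lemma \ref{bracket} for $G^e$, with a common constant $C$. Let $\nu^e$ be the function $\nu$ of the corresponding block. Choose a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ outside a small interval. Replace $p^e,q^e$ by $\chi(\nu^e)p^e,\chi(\nu^e)q^e$. These are smooth everywhere. As $\nu^e$ commutes with $p^e$ and $q^e$, the function $G^e$ is multiplied by $\chi^2$, and its brackets with $p^e,q^e$ by $\chi^3$. So the bounds persist. If the interval is small in terms of $C$, Lemma \ref{inequality} still holds with $1/100$ in place of $1/64$.

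We have $\sum_e\EE\nu^e=5\bar u+6\bar v+\bar w$. Put $\Lambda'=\Lambda+\epsilon(5\bar u+6\bar v+\bar w-12)$. This is a rational combination of the $x_j-1$, and
\begin{equation}\label{average}
\Lambda'+\sum_{e=1}^5\EE(G^e-\epsilon\nu^e)\geq\frac1{100}-12\epsilon=\frac1{200}.
\end{equation}

For each $e$ and each $\pi\in\Sym$, consider $c$ disjoint blocks of the kind required by $G^e$, namely
\[
(u_{\pi(k)},v_{\pi(k)},w_{\pi(k)}),\quad (u_{\pi(2k-1)},u_{\pi(2k)})\quad\text{or}\quad(v_{\pi(2k-1)},v_{\pi(2k)}),\qquad 1\leq k\leq c.
\]
Sum each of $p^e,q^e,\nu^e$ over these blocks. Functions of disjoint blocks commute, so the result is a $C$-admissible triple, whose bracket is the sum of $G^e$ over the blocks.

List each of these $5|\Sym|$ triples $M$ times. Then $m=5M|\Sym|$. Put $\ell=Mc|\Sym|\Lambda'$, whose coefficients lie in $r\ZZ$ when $M$ is sufficiently divisible. Multiplying \eqref{average} by $Mc|\Sym|$ gives \eqref{gain}.
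\end{proof}

\section{Connections over surfaces}\label{handles}

In this section we prove Theorem \ref{surface}.

\subsection{A model handle}
Fix an oriented handle $T$, and a smaller handle $T_0$ in its interior, obtained by removing a collar. Choose closed $1$-forms $\alpha,\beta$ supported in the interior of $T_0$ with $\int\alpha\wedge\beta=1$. Choose a $2$-form $\varsigma$ of integral one supported in the interior of $T\setminus T_0$. Then there is a $1$-form $\zeta_0$, supported in the interior of $T$, with $d\zeta_0=\varsigma-\alpha\wedge\beta$. Finally choose a $2$-form $\tau\geq0$ of integral one, supported in the interior of $T_0$, and a constant $C'$ such that
\begin{equation}\label{model}
|\alpha\wedge\zeta_0|\leq C'\tau,\qquad |\beta\wedge\zeta_0|\leq C'\tau.
\end{equation}
With $C$ and $\epsilon$ as in Proposition \ref{averaging}, fix an integer $N$ such that $CC'/\sqrt N\leq\epsilon$, and set
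\[
c_0=10^4N.
\]

\subsection{The connection}
Let $c\geq c_0$. Take $m$, $\ell$ and the triples from Proposition \ref{averaging}, and put $h=2Nm$. Then $cm/1000\geq5h$. Writing $\mu=\ell-5h$ and $G_i=\{p_i,q_i\}$, we get
\begin{equation}\label{mu}
\mu+\sum_{i=1}^m(G_i-\epsilon\nu_i)\geq0.
\end{equation}

Let $S$ and $\lambda$ be as in Theorem \ref{surface}. Identify each of the $h$ handles with $T$, and let $\alpha_k,\beta_k,\tau_k$ be the model forms on the $k$-th one. The complement $S_0$ of all the copies of $T_0$ is connected and contains the support of $\sigma$. On a connected oriented surface, a compactly supported $2$-form of integral zero has a compactly supported primitive. Hence there are compactly supported $1$-forms $\zeta_k,\zeta_k'$ on $S$ with
\[
d\zeta_k=\tfrac12\sigma-\alpha_k\wedge\beta_k,\qquad d\zeta_k'=\tau_k-\tfrac12\sigma,
\]
which vanish on every copy of $T_0$ except the $k$-th. We take $\zeta_k$ to be $\zeta_0$ plus a form supported in $S_0$, so that \eqref{model} holds for $\zeta_k$.

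Assign each of the $m$ triples to $2N$ of the handles, and let $i(k)$ be the triple assigned to the $k$-th handle. Define
\[
A'=\frac1{\sqrt N}\sum_{k=1}^h\big(p_{i(k)}\alpha_k+q_{i(k)}\beta_k\big),\qquad
A''=\frac1N\sum_{k=1}^h\big(G_{i(k)}\zeta_k+\epsilon\nu_{i(k)}\zeta_k'\big).
\]
We compute the curvature $R$ of $t^2\mu\lambda+tA'+t^2A''$ from \eqref{curvature}. Brackets of toric functions vanish. On the $k$-th copy of $T_0$, the only nonzero $1$-forms are $\alpha_k,\beta_k,\zeta_k,\zeta_k'$, and $\nu_{i(k)}$ commutes with $p_{i(k)}$ and $q_{i(k)}$. The bracket term $t^2N^{-1}G_{i(k)}\alpha_k\wedge\beta_k$ cancels against a part of $t^2N^{-1}G_{i(k)}d\zeta_k$. What remains is
\begin{align*}
R={}&t^2\Big(\mu+\sum_{i=1}^m(G_i-\epsilon\nu_i)\Big)\sigma\\
&+\frac{t^2}N\sum_{k=1}^h\Big(\epsilon\nu_{i(k)}\tau_k+\frac t{\sqrt N}\big(\{p_{i(k)},G_{i(k)}\}\alpha_k+\{q_{i(k)},G_{i(k)}\}\beta_k\big)\wedge\zeta_k\Big).
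\end{align*}
The first line is nonnegative by \eqref{mu}. For $t\in[0,1]$, admissibility and \eqref{model} show that the $k$-th summand of the second line is at least $(\epsilon-CC'/\sqrt N)\nu_{i(k)}\tau_k\geq0$. This proves Theorem \ref{surface}.\qed

\section{A proof of Theorem \ref{bundles}}\label{assembly}

Take $h>r+2$ and $\ell$ from Theorem \ref{surface}, and keep the notation $\mu=\ell-5h$. Choose integers $d_1,\dots,d_4\geq h+1$ whose sum $d$ satisfies
\begin{equation}\label{degrees}
d\equiv2\pmod r,\qquad d\leq4h+4+r.
\end{equation}
In particular $5h-d+2>0$.

\subsection{The base}
Let $y$ and $y'$ be the coordinates on the two factors of $\PP^1\times\PP^1$. Choose open discs $D_1,\dots,D_4$ with disjoint closures in the first factor, and likewise $D_1',\dots,D_4'$ in the second, located as in the table. The last column defines four open \emph{cells}.
\[
\begin{array}{c|c|c|c}
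i&\overline{D_i}\text{ lies in}&\overline{D_i'}\text{ lies in}&\text{cell }C_i\\ \hline
1&|y|<1/2&|y'|>2&D_1\times\{|y'|<2\}\\
2&|y|>2&|y'|<1/2&D_2\times\{|y'|>1/2\}\\
3&|y|>2&|y'|>2&\{|y|<2\}\times D_3'\\
4&|y|<1/2&|y'|<1/2&\{|y|>1/2\}\times D_4'
\end{array}
\]
The cells are contractible and pairwise disjoint, and they do not meet any $D_i\times D_i'$.

Choose smaller closed discs $\Delta_i\subset D_i$ and $\Delta_i'\subset D_i'$. Let $f_i$ and $g_i$ be binary forms of degree $2d_i$ with simple zeros, lying in the interiors of $\Delta_i$ and $\Delta_i'$ respectively. Let $\Sigma\to\PP^1$ be the cover obtained by adjoining the square roots of $f_1,\dots,f_4$. Define $\Sigma'$ in the same way from the $g_i$. Both are connected Galois covers with group $\Gamma=(\ZZ/2)^4$. Put
\[
B_0=(\Sigma\times\Sigma')/\Gamma\longrightarrow\PP^1\times\PP^1,
\]
where $\Gamma$ acts diagonally. A point has a nontrivial stabilizer exactly when $f_i(y)=g_i(y')=0$ for some $i$. So $B_0$ is smooth apart from nodes $\CC^2/\pm1$, which lie over the sets $D_i\times D_i'$. There are at least $4d_1^2$ of them.

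Choose $\Gamma$-invariant area forms $\eta_1$ on $\Sigma$ and $\eta_2$ on $\Sigma'$, each representing $5h-d+2$ times the pullback of the class of a point of $\PP^1$. Then $\eta=\eta_1+\eta_2$ is a symplectic form on the orbifold $B_0$.

\subsection{The checkerboard}
For $i=1,2$ let $\sigma_i\geq0$ be a $2$-form of integral one, compactly supported in $D_i\setminus\Delta_i$. For $i=3,4$ choose $\sigma_i$ in the same way in $D_i'\setminus\Delta_i'$. Let $\varphi=\arg(y)/2\pi$ and $\varphi'=\arg(y')/2\pi$. There are $1$-forms $\lambda$ and $\lambda'$ on the two factors such that
\begin{align*}
d\lambda&=\sigma_1-\sigma_2,&\lambda&=0\text{ on }\Delta_1\cup\Delta_2,&\lambda&=d\varphi\text{ on }1/2\leq|y|\leq2,\\
d\lambda'&=\sigma_3-\sigma_4,&\lambda'&=0\text{ on }\Delta_3'\cup\Delta_4',&\lambda'&=-d\varphi'\text{ on }1/2\leq|y'|\leq2.
\end{align*}
Indeed, near these disjoint closed sets any primitive differs from the required form by an exact form, since the periods around the annuli agree by Stokes' theorem.

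Let $\rho_0,\rho_\infty:\PP^1\to[0,1]$ be smooth functions of the modulus with $\rho_0^2+\rho_\infty^2=1$. We take $\rho_0$ nonincreasing and compactly supported in $\{|y|<2\}$, and $\rho_\infty$ compactly supported in $\{|y|>1/2\}$. Define
\[
\kappa_1=d\big(\rho_0(y')^2\big)\wedge\lambda,\qquad \kappa_2=d\big(\rho_0(y)^2\big)\wedge\lambda',
\]
\[
\kappa=\rho_0(y')^2\sigma_1+\rho_\infty(y')^2\sigma_2+\rho_0(y)^2\sigma_3+\rho_\infty(y)^2\sigma_4+\kappa_1+\kappa_2.
\]

\begin{lemma}\label{kappa}
The form $\kappa$ is closed and represents the class $(1,1)$ on $\PP^1\times\PP^1$. Moreover:
\begin{enumerate}
\item on $C_1,\dots,C_4$ it is the differential of
\[
\rho_0(y')^2\lambda,\qquad-\rho_\infty(y')^2\lambda,\qquad\rho_0(y)^2\lambda',\qquad-\rho_\infty(y)^2\lambda',
\]
respectively;
\item outside the cells $\kappa=\kappa_1+\kappa_2$, and this vanishes on each $D_i\times D_i'$;
\item $\kappa_1\wedge\kappa_2\geq0$.
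\end{enumerate}
\end{lemma}
\begin{proof}
We have $\kappa=\sigma_2+\sigma_4+d\big(\rho_0(y')^2\lambda+\rho_0(y)^2\lambda'\big)$. Parts (1) and (2) follow by comparing supports with the table. The product $\kappa_1\wedge\kappa_2$ is supported in the product of the two annuli. Write $d(\rho_0(y)^2)=-\varrho(y)\,d|y|$ with $\varrho\geq0$. There we have
\[
\kappa_1\wedge\kappa_2=\big(-\varrho(y')\,d|y'|\wedge d\varphi\big)\wedge\big(\varrho(y)\,d|y|\wedge d\varphi'\big)
=\varrho(y)\varrho(y')\,d|y|\wedge d\varphi\wedge d|y'|\wedge d\varphi'.\qedhere
\]
\end{proof}

Let $(P,\theta)$ be a circle bundle with connection on $\PP^1\times\PP^1$ whose curvature is $\kappa$. Over each cell, trivialize $P$ so that $\theta$ is the $1$-form in Lemma \ref{kappa}(1). Over each $D_i\times D_i'$, trivialize it so that $\theta=0$. Let $X_0\to B_0$ be the pullback of $X(P,\ell)$.

\subsection{The symplectic form}
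We describe a connection over $C_1$. Let $S\to D_1$ be the double cover defined by $\sqrt{f_1}$. Its part over $\Delta_1$ has genus $d_1-1\geq h$. The pullback of $\lambda$ vanishes on that part, and $\int_Sd\lambda=2$. So Theorem \ref{surface} provides $A'$ and $A''$ on $S$.

The form $g_1$ has no zeros in the disc $|y'|<2$, so it has a single-valued square root $\gamma$ there. The product $\sqrt{f_1}\sqrt{g_1}$ is $\Gamma$-invariant. Therefore
\[
\big(y,\ \sqrt{f_1(y)}\sqrt{g_1(y')}\big/\gamma(y')\big)
\]
defines a map to $S$ from the part of $B_0$ over $C_1$. Locally on $\Sigma\times\Sigma'$, it is the projection to $\Sigma$ followed by an orientation-preserving local diffeomorphism. Pull back $A'$ and $A''$ by this map and set
\[
A_1=\rho_0(y')A'+\rho_0(y')^2A''.
\]
Using the trivialization over $C_1$ and extending by zero, we regard $A_1$ as a $1$-form on $X_0$.

Define $A_2$, $A_3$, $A_4$ over the other cells in the same way. For $A_2$ we use $\sqrt{f_2}$, $-\lambda$ and $\rho_\infty(y')$. For $A_3$ we use $\sqrt{g_3}$, $\lambda'$ and $\rho_0(y)$. For $A_4$ we use $\sqrt{g_4}$, $-\lambda'$ and $\rho_\infty(y)$. In each case the table shows that the partner form $g_2$, $f_3$ or $f_4$ has no zeros on the cell. With $\Omega_0$ as in Lemma \ref{class}, put
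\begin{equation}\label{Omega}
\Omega=\Omega_0-5h\,\kappa+\eta+d(A_1+A_2+A_3+A_4).
\end{equation}
In a local trivialization, $\Omega=\omega+d(\mu\theta+\sum_iA_i)+\eta$. Let $R$ be the curvature of $\mu\theta+\sum_iA_i$.

\begin{proposition}\label{nondegenerate}
For every $s\in[0,1]$ we have $(\eta+sR)^2\geq\eta^2>0$ at all points of $X_0$.
\end{proposition}
\begin{proof}
We compute on $\Sigma\times\Sigma'$. Call a $2$-form \emph{mixed} if it is the product of a covector on $\Sigma$ and a covector on $\Sigma'$. A mixed form has square zero, and its product with any $2$-form along $\Sigma$ or along $\Sigma'$ is zero.

Over $C_1$ the connection is $t^2\mu\lambda+tA'+t^2A''$, with $t=\rho_0(y')$. By \eqref{curvature}, $R$ is the sum of the curvature $R_t$ for fixed $t$ and a mixed form divisible by $dt$. The form $R_t$ lies along $\Sigma$ and is nonnegative by Theorem \ref{surface}. Thus
\[
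(\eta+sR)^2=2(\eta_1+sR_t)\wedge\eta_2\geq\eta^2.
\]
The other three cells are treated identically.

Outside the cells, $R=\mu(\kappa_1+\kappa_2)$, and both $\kappa_1$ and $\kappa_2$ are mixed. By Lemma \ref{kappa}(3),
\[
(\eta+sR)^2=\eta^2+2s^2\mu^2\,\kappa_1\wedge\kappa_2\geq\eta^2.\qedhere
\]
\end{proof}

By Lemma \ref{horizontal}, $\Omega$ is a symplectic form on the orbifold $X_0$.

\subsection{Smoothing and Chern classes}
By the equivariant Darboux theorem, each node of $(B_0,\eta)$ has a neighbourhood symplectomorphic to a ball in $\CC^2/\pm1$. Recall that $(\CC^2\setminus0)/\pm1$ is symplectomorphic to the complement of the zero section in $T^*S^2$, as both are the symplectization of the standard $\RR\PP^3$. Replacing each node by the zero section gives a closed symplectic four-manifold $(B,\eta)$.

Near a node, the $A_i$ and $\theta$ vanish, so $(X_0,\Omega)$ is a symplectic product with $F$. Hence $P$ extends trivially over the new spheres, and \eqref{Omega} defines a symplectic form on the bundle $X=X(P,\ell)$ over $B$.

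The new spheres are disjoint and have self-intersection $-2$. Therefore $b_2(B)\geq4d_1^2>4h^2$, which is as large as we like. By Proposition \ref{simply}, $B$ is simply connected.

By the Riemann--Hurwitz formula, $c_1(\Sigma)$ and $c_1(\Sigma')$ are $2-d$ times the pullback of the class of a point. Consequently
\begin{equation}\label{classes}
c_1(B)=(2-d)[\kappa],\qquad[\eta]=(5h-d+2)[\kappa]
\end{equation}
in the real cohomology of the complement of the spheres, which is a free quotient of an open subset of $\Sigma\times\Sigma'$. All the classes in \eqref{classes} vanish near the spheres. Since $H^1(\RR\PP^3;\RR)=0$, the Mayer--Vietoris sequence shows that \eqref{classes} holds on $B$. The group $H^2(B;\ZZ)$ is torsion-free and $[\kappa]$ is integral. So $r$ divides $c_1(B)$ by \eqref{degrees}, which proves part (1) of Theorem \ref{bundles}.

As a symplectic vector bundle, $TX$ is the sum of $T^v$ and the pullback of $TB$ with the form $\eta+R$. Proposition \ref{nondegenerate} deforms this form to $\eta$ through nondegenerate forms. Hence $c_1(X,\Omega)=c_1(T^v)+c_1(B)$. On the other hand, Lemma \ref{class}, \eqref{Omega} and \eqref{classes} give
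\[
[\Omega]=c_1(T^v)-5h[\kappa]+(5h-d+2)[\kappa]=c_1(T^v)+c_1(B).
\]
This proves part (2), and completes the proofs of Theorems \ref{bundles} and \ref{main}.\qed

\appendix
\section{The fundamental group of the base}\label{appendix}

We use the following theorem of Armstrong \cite{Arm}. Let a group act properly discontinuously on a simply connected, locally compact metric space. Then the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements with a fixed point.

\begin{proposition}\label{simply}
The manifold $B$ is simply connected.
\end{proposition}
\begin{proof}
Both $T^*S^2$ and the cone over $\RR\PP^3$ are simply connected, so $\pi_1(B)=\pi_1(B_0)$ by van Kampen's theorem.

Let $\Pi$ and $\Pi'$ be the orbifold fundamental groups of $\Sigma/\Gamma$ and $\Sigma'/\Gamma$. They act on the hyperbolic plane $\mathbb H$ and surject onto $\Gamma$. The underlying surfaces are spheres, so both groups are generated by their elliptic elements. Each elliptic element has order two and maps to one of the four standard generators of $\Gamma$, which we call its \emph{type}.

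The products $e_1e_2^{-1}$ of elliptic elements of the same type generate a normal subgroup of $\Pi$, contained in $\ker(\Pi\to\Gamma)$. The quotient by this subgroup is generated by four central involutions, so it has order at most $16$. Hence these products generate the whole kernel. The same holds for $\Pi'$.

Now $B_0$ is the quotient of $\mathbb H\times\mathbb H$ by the fibre product $\Pi\times_\Gamma\Pi'$. Let $\Pi_0$ be the subgroup generated by the elements with a fixed point. It contains every pair $(e,e')$ of elliptic elements of the same type. It therefore contains the elements $(e_1e_2^{-1},1)$ and $(1,e_1'e_2'^{-1})$, and with them the kernel of $\Pi\times_\Gamma\Pi'\to\Gamma$. It also surjects onto $\Gamma$. So $\Pi_0$ is the whole group, and Armstrong's theorem gives $\pi_1(B_0)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

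\bibitem{Ban} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

\bibitem{BCDD} L. Bonavero, C. Casagrande, O. Debarre and S. Druel, \emph{Sur une conjecture de Mukai}, Comment. Math. Helv. 78 (2003), 601--626.

\bibitem{Cas} C. Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier 56 (2006), 121--130.

\bibitem{Cat} F. Catanese, \emph{On the moduli spaces of surfaces of general type}, J. Differential Geom. 19 (1984), 483--515.

\bibitem{CPS} A. Caviedes Castro, M. Pabiniak and S. Sabatini, \emph{Generalizing the Mukai conjecture to the symplectic category and the Kostant game}, Pure Appl. Math. Q. 19 (2023).

\bibitem{Ent} M. Entov, \emph{Commutator length of symplectomorphisms}, Comment. Math. Helv. 79 (2004), 58--104.

\bibitem{FP} J. Fine and D. Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010), 1723--1763.

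\bibitem{GLS} V. Guillemin, E. Lerman and S. Sternberg, \emph{Symplectic fibrations and multiplicity diagrams}, Cambridge University Press, 1996.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992), 765--779.

\bibitem{KSZ} P. Konstantis, S. Sabatini and L. Zoller, \emph{Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.

\bibitem{Mab} T. Mabuchi, \emph{Einstein--K\"ahler forms, Futaki invariants and convex geometry on toric Fano varieties}, Osaka J. Math. 24 (1987), 705--737.

\bibitem{MR} J. Millson and M. S. Raghunathan, \emph{Geometric construction of cohomology for arithmetic groups I}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 103--123.

\bibitem{Muk} S. Mukai, \emph{Problems on characterization of the complex projective space}, in: Birational Geometry of Algebraic Varieties, Open Problems, Katata, 1988.

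\bibitem{NO} C. Novelli and G. Occhetta, \emph{Rational curves and bounds on the Picard number of Fano manifolds}, Geom. Dedicata 147 (2010), 207--217.

\bibitem{Pol} L. Polterovich, \emph{Gromov's K-area and symplectic rigidity}, Geom. Funct. Anal. 6 (1996), 726--739.

\bibitem{Rez} A. Reznikov, \emph{Symplectic twistor spaces}, Ann. Global Anal. Geom. 11 (1993), 109--118.

\bibitem{Sul} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in: Geometric Topology, Academic Press, 1979, 543--555.

\bibitem{Wis} J. Wi\'sniewski, \emph{On a conjecture of Mukai}, Manuscripta Math. 68 (1990), 135--141.

\end{thebibliography}

\end{document}
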